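\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{mathpartir}
\usepackage{stmaryrd}

\newcommand{\kw}[1]{\mathtt{#1}}
\newcommand{\ret}{\kw{ret}\,}
\newcommand{\op}{\mathit{op}}
\newcommand{\nil}{\mathit{nil}}
\newcommand{\qt}{\mathit{quote}}
\newcommand{\unq}[2]{\kw{unquote}~{#1}~\kw{as}~{#2}~\kw{in}~}
\newcommand{\emptyty}{\kw{empty}}
\newcommand{\unitty}{\kw{unit}}
\newcommand{\boolty}{\kw{bool}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\cty}[3]{{#1}\,!\,{#2}/{#3}}
\newcommand{\C}{\underline{C}}
\newcommand{\D}{\underline{D}}
\newcommand{\R}{\underline{R}}
\newcommand{\Q}{\underline{Q}}
\newcommand{\Proc}{\underline{P}}
\newcommand{\sem}[1]{\llbracket #1 \rrbracket}
\newcommand{\code}[1]{\ulcorner #1 \urcorner}
\newcommand{\plug}[2]{#1\langle #2 \rangle}

\newtheorem{definition}{Definition}[section]
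\newtheorem{example}[definition]{Example}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{corollary}[definition]{Corollary}

\begin{document}

\title{Binary Effect Handlers from Local Theories}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An effect handler takes apart one computation, while parallel composition takes apart two. Plotkin and Pretnar asked how such operators can be described by handlers, which are required to respect the equations of the effects.

We show that once equations are local to types, every well-defined binary handler for finitely branching operations is expressible by correct unary handlers, whatever the equations are. The statement becomes false if the theory is global or if infinite branching is allowed.
\end{abstract}

\noindent
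A handler of an algebraic effect is a model of its equational theory, and handling applies the induced homomorphism out of the free model~\cite{PP09,PP13}. A homomorphism has one argument, whereas the parallel composition of CCS and the UNIX pipe inspect two. Plotkin and Pretnar singled out the simultaneous handling of two computations as the main question left open by their work. Van Glabbeek and Plotkin~\cite{GP10} met the same obstacle with the concurrency operators of CSP, which they call \emph{binary deconstructors}. Several languages can now program such operators~\cite{KLO13,LMM17,HL18}, but they have no equations. With the equations in place, the problem has to our knowledge remained open.

We solve it using the idea of Lukšič and Pretnar~\cite{LP20} that each computation type should carry its own equations, so that a handler can move a computation from one theory to another. We move it to a theory of a single exception, whose parameter is the syntax tree of the computation. Section~\ref{sec:overview} explains this on an example, and the development then has five parts:
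\begin{itemize}
\item Section~\ref{sec:language} fixes a calculus with local theories and its semantics.
\item Section~\ref{sec:binary} defines binary handlers. We impose the weakest possible correctness condition: the final result must not depend on how the two arguments are written.
\item Section~\ref{sec:quotation} proves the main result. For finitely branching operations, every correct binary handler is expressible by correct unary ones. The same holds for any program, with any number of arguments, that is well defined on equivalence classes of trees.
\item Section~\ref{sec:global} returns to the original setting of one global theory. The pipe and parallel composition modulo strong bisimilarity are definable there too, but the general result fails.
\item Section~\ref{sec:infinite} shows that finite branching cannot be dropped either.
\end{itemize}
Earlier work and the remaining questions are collected in Section~\ref{sec:conclusion}.

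\section{Overview}\label{sec:overview}

\subsection{Parallel composition}

Finite CCS processes are built from deadlock $\nil$, choice $x+y$ and action prefixes $a.x$. Two of them are strongly bisimilar exactly when they are equal under
\begin{equation}
x+(y+z)\sim(x+y)+z,\qquad x+y\sim y+x,\qquad x+x\sim x,\qquad x+\nil\sim x,
\tag{\textsc{sum}}\label{sum}
\end{equation}
and observationally congruent exactly when they are equal under \eqref{sum} together with
\begin{equation}
a.\tau.x\sim a.x,\qquad x+\tau.x\sim\tau.x,\qquad a.(x+\tau.y)+a.y\sim a.(x+\tau.y).
\tag{\textsc{tau}}\label{tau}
\end{equation}
Parallel composition preserves both equivalences~\cite{HM85,Milner89}, so it is a function on the free model of either theory. However, it does not distribute over choice in either argument.

On syntax trees, it can be computed with auxiliary merges in the style of Bergstra and Klop~\cite{BK84}. Put $s\parallel t=(s\lhd t)+(s\rhd t)+(s\bowtie t)$. Here $\lhd$ preserves $\nil$ and $+$ in its first argument, $\rhd$ does so in its second, and $\bowtie$ does so first in its first argument and then in its second. On prefixes,
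\[
a.s\lhd t=a.(s\parallel t),\qquad
s\rhd b.t=b.(s\parallel t),\qquad
a.s\bowtie b.t=\begin{cases}\tau.(s\parallel t)&\text{if $a,b$ are complementary,}\\ \nil&\text{otherwise.}\end{cases}
\]
Without equations, this recursion can be turned into two nested handlers. With equations, the clauses of each handler must satisfy them for \emph{arbitrary} continuations, while we know only that the end result is well defined. The intermediate results need not be. Under~\eqref{tau} the processes $\tau.a.\nil$ and $a.\nil+\tau.a.\nil$ are equal, but applying $-\bowtie\bar a.\nil$ gives a deadlock in the first case and a process with a $\tau$-step in the second.

\subsection{Quotation}

We would like to obtain a syntax tree of a process, on the promise that our result will not depend on which tree we get. A local theory can state this promise. Take an exception $\qt$ whose parameter is a tree, and impose $\qt\,s\sim\qt\,t$ whenever $t$ arises from $s$ by one use of a process law. Write $\unq{q}{x}c$ for catching the exception raised by $q$ and continuing with $c$. An exception handler never resumes, so its correctness involves no continuations. It is correct exactly when $c$ keeps the promise.

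It remains to turn a process into an exception. This is done by the handler
\begin{align*}
\nil(\_;\_)&\mapsto\qt\,\nil\\
\mathit{act}(a;k)&\mapsto\unq{k\,()}{x}\qt\,(a.x)\\
\mathit{choose}(\_;k)&\mapsto\unq{k\,\kw{true}}{x_1}\unq{k\,\kw{false}}{x_2}\qt\,(x_1+x_2),
\end{align*}
which respects the process laws because the laws of $\qt$ hold in its output type. If we call it $\mathit{reify}$, the parallel composition of $y_1$ and $y_2$ is
\[
\unq{\mathit{reify}\,y_1}{x_1}\unq{\mathit{reify}\,y_2}{x_2}[x_1\parallel x_2],
\]
where $[-]$ reads a tree as a process. Nothing here depends on the particular laws. We need no normal forms, no decision procedure for the theory, and no equality test on parameters or returned values.

\section{Language}\label{sec:language}

\subsection{Syntax}

We use a calculus that contains the features of both~\cite{PP13} and~\cite{LP20} that matter here. From the former come the function and product computation types of call-by-push-value~\cite{Levy04}. From the latter come the types $\cty A\Sigma\E$, which record a signature and a theory. Thunking and forcing are left implicit, so every computation type is also a type.
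\[
\begin{array}{rcl}
\text{types}~A,B&::=&\emptyty\mid\unitty\mid A+B\mid A\times B\mid\C\\
\text{computation types}~\C,\D&::=&\cty A\Sigma\E\mid A\to\C\mid\C\times\D\\[1ex]
\text{terms}~v,c&::=&x\mid()\mid(v,v')\mid\kw{fst}\,v\mid\kw{snd}\,v\mid\kw{inl}\,v\mid\kw{inr}\,v\mid\kw{absurd}\,v\\
&\mid&\kw{case}~v~\kw{of}~\{\kw{inl}\,x\mapsto c,\ \kw{inr}\,x\mapsto c'\}\mid\kw{fun}~x\mapsto c\mid c\,v\\
&\mid&\ret v\mid\op(v;y.c)\mid\kw{handle}~c~\kw{with}~h\\
\text{handlers}~h&::=&\{\ret x\mapsto c_r,\ (\op(x;k)\mapsto c_\op)_\op\}\\[1ex]
\text{templates}~T&::=&z\,v\mid\op(v;y.T)\mid\kw{absurd}\,v\mid\kw{case}~v~\kw{of}~\{\kw{inl}\,x\mapsto T,\ \kw{inr}\,x\mapsto T'\}
\end{array}
\]
A \emph{signature} $\Sigma$ is a finite set of operations $\op:A_\op\to B_\op$. A \emph{theory} $\E$ is a finite set of equations
\[
(x_i:A_i)_i;\ (z_j:B_j\to *)_j\vdash T_1\sim T_2,
\]
in which the $x_i$ are ordinary variables and the template variables $z_j$ stand for continuations. Replacing each $z_j$ by a function $f_j$ turns a template $T$ into a term $T[f_j/z_j]_j$. Terms carry enough type annotations to determine their derivations, but we do not display them.

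A type is \emph{finite} if it is built from $\emptyty$ and $\unitty$ by sums and products. An example is $\boolty=\unitty+\unitty$. A signature is \emph{finitely branching} if every $B_\op$ is finite. This places no restriction on the parameter types $A_\op$. When $B_\op=\emptyty$, we write $\op\,v$ for $\op(v;y.\kw{absurd}\,y)$. One may add base types and function symbols without affecting the proofs of our positive results.

\subsection{Type checking}

Sums, products and functions have their simply typed rules. The other three rules are:
\begin{mathpar}
\inferrule{\Gamma\vdash v:A}{\Gamma\vdash\ret v:\cty A\Sigma\E}

\inferrule{\op\in\Sigma\\ \Gamma\vdash v:A_\op\\ \Gamma,y:B_\op\vdash c:\cty A\Sigma\E}{\Gamma\vdash\op(v;y.c):\cty A\Sigma\E}

\inferrule{\Gamma\vdash c:\cty A\Sigma\E\\ \Gamma,x:A\vdash c_r:\D\\\\ (\Gamma,x:A_\op,k:B_\op\to\D\vdash c_\op:\D)_{\op\in\Sigma}\\ h\text{ is correct for }\E}{\Gamma\vdash\kw{handle}~c~\kw{with}~h:\D}
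\end{mathpar}
A type $\cty A\Sigma\E$ is well formed if the types in it are, the templates in $\E$ use only operations of $\Sigma$, and the terms in those templates have the types their positions require.

Correctness is the semantic condition of~\cite{PP13}, and plays the role of the full logic of~\cite{LP20}. It refers only to the denotations of the other premises, so derivations and their denotations are defined together. In particular, \emph{every handler in a well-typed term is correct}.

\subsection{Denotation of types and terms}

We work in sets, with the axiom of choice. The types $\emptyty$ and $\unitty$, sums, products and function types denote the corresponding sets, with full function spaces.

A \emph{$\Sigma$-algebra} is a set $M$ with a map $\sem{A_\op}\times M^{\sem{B_\op}}\to M$ for each $\op\in\Sigma$. Given elements of $\sem{A_i}$ for the $x_i$ and functions $\sem{B_j}\to M$ for the $z_j$, the two sides of an equation evaluate to a pair of elements of $M$, called an \emph{instance} of the equation. The algebra is a \emph{model} of $\E$ if the two components of every instance agree.

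The well-founded \emph{trees} over $\Sigma$ and $A$ are generated by $\ret a$ for $a\in\sem A$, and $\op(a;k)$ for $a\in\sem{A_\op}$ and a $\sem{B_\op}$-indexed family $k$ of trees. They form a $\Sigma$-algebra. Let $\approx_\E$ be its least congruence containing all instances of $\E$. For $\C=\cty A\Sigma\E$, we let $\sem\C$ be the quotient by $\approx_\E$, and write $[t]$ for the class of $t$. This is the free model of $\E$ on $\sem A$, and its structure interprets $\kw{ret}$ and operation calls. We also put
\[
\C^\circ=\cty A\Sigma\emptyset,
\]
so that $\sem{\C^\circ}$ is the set of trees itself.

In an environment $\eta\in\sem\Gamma$, the operation clauses of a handler make $\sem\D$ a $\Sigma$-algebra. The handler is \emph{correct for $\E$} if this algebra is a model of $\E$ for every $\eta$. Handling then denotes the unique homomorphism $\sem\C\to\sem\D$ that extends the return clause.

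Two handlers with the clauses $\op(x;k)\mapsto\op(x;y.k\,y)$ are always correct. The first has return clause $\ret x\mapsto c'$, with $c':\cty B\Sigma\E$, and defines sequencing $\kw{do}~x\leftarrow c~\kw{in}~c'$. The second goes from $\C^\circ$ to $\C$, has return clause $\ret x\mapsto\ret x$, and denotes the quotient map $[-]$.

\section{Binary handlers}\label{sec:binary}

\subsection{Definition}

Fix $\C_i=\cty{A_i}{\Sigma_i}{\E_i}$ for $i=1,2$. A \emph{pattern} for $\C_i$ is either $\ret x$ with $x:A_i$, or $\op(x;k)$ with $\op\in\Sigma_i$, $x:A_\op$ and $k:B_\op\to\C_i^\circ$. Every tree matches exactly one pattern.

\begin{definition}
A \emph{binary handler} from $\C_1,\C_2$ to $\D$ in a context $\Gamma$ consists of a computation type $\R$, a final clause $\Gamma,r:\R\vdash e:\D$, and a term $e_{p,q}:\R$ for each pattern $p$ for $\C_1$ and $q$ for $\C_2$. Besides the variables of $\Gamma$, $p$ and $q$, the term $e_{p,q}$ may use
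\begin{itemize}
\item a variable $\varphi:B_\op\to\C_2^\circ\to\R$, if $p=\op(x;k)$;
\item a variable $\psi:B_{\op'}\to\R$, if $q=\op'(y;l)$.
\end{itemize}
\end{definition}

In an environment $\eta$, a binary handler determines $F_\eta:\sem{\C_1^\circ}\times\sem{\C_2^\circ}\to\sem\R$ by lexicographic recursion. If $s$ matches $p$ and $t$ matches $q$, then $F_\eta(s,t)$ is the value of $e_{p,q}$ with
\begin{equation}
\varphi\,v\,t'=F_\eta(k\,v,t'),\qquad\psi\,w=F_\eta(s,l\,w).\tag{\textsc{rec}}\label{rec}
\end{equation}
A clause can therefore advance the first computation, the second, or both. A product type $\R$ gives mutual recursion, and a function type gives parameter passing.

\begin{definition}
A binary handler is \emph{correct} if $\sem e(\eta,F_\eta(s,t))$ depends only on $\eta$, $[s]$ and $[t]$. Its \emph{denotation} is then the induced map $\sem\Gamma\times\sem{\C_1}\times\sem{\C_2}\to\sem\D$.
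\end{definition}

Any condition under which the clauses define a function on the free models implies this one. A translation of correct binary handlers thus also covers every stricter notion of correctness.

\subsection{Examples}

\begin{example}\label{exa:ccs}
Let $\Sigma$ consist of $\nil:\unitty\to\emptyty$, $\mathit{choose}:\unitty\to\boolty$ and $\mathit{act}:\mathit{Act}\to\unitty$, for a finite type of actions. Let $\Proc=\cty\emptyty\Sigma\E$, where $\E$ is~\eqref{sum} with or without~\eqref{tau}. The equations of Section~\ref{sec:overview} are the clauses of a binary handler with $\R=\Proc^\circ\times\Proc^\circ\times\Proc^\circ$ and
\[
F(s,t)=(s\lhd t,\ s\rhd t,\ s\bowtie t).
\]
Its final clause adds the three components and applies $[-]$.

By induction on the outer sums of $s$ and $t$, the transitions of the tree $s\parallel t$ are exactly the following: an $a$-step to $s'\parallel t$ for each $a$-step from $s$ to $s'$, the symmetric steps, and a $\tau$-step to $s'\parallel t'$ for each pair of complementary steps. Hence $s\parallel t$ is strongly bisimilar to the CCS process $s\mid t$. Strong bisimilarity and observational congruence both contain strong bisimilarity and are preserved by parallel composition, so the binary handler is correct for both theories.
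\end{example}

\begin{example}\label{exa:pipe}
Take $\mathit{in}:\unitty\to\mathit{Char}$ and $\mathit{out}:\mathit{Char}\to\unitty$, with no equations. The pipe is the binary handler given by
\begin{align*}
F(s,\ret b)&=\ret b,& F(\ret a,\mathit{in}(l))&=F(\ret a,l\,\mathit{eof}),\\
F(s,\mathit{out}(v;t))&=\mathit{out}(v;F(s,t)),& F(\mathit{out}(v;s),\mathit{in}(l))&=F(s,l\,v),\\
&&F(\mathit{in}(k),\mathit{in}(l))&=\mathit{in}(v.F(k\,v,\mathit{in}(l))),
\end{align*}
where we suppress arguments of type $\unitty$.
\end{example}

\subsection{Recursion on trees}

We first dispose of the recursion, ignoring equations. This step is the familiar reduction of primitive recursion to iteration by pairing~\cite{Meertens92,HL18}.

\begin{lemma}\label{lem:rec}
Let $\C=\cty A\Sigma\E$. Take terms $\Gamma,x:A\vdash e_r:\R$ and, for each $\op\in\Sigma$,
\[
\Gamma,\ x:A_\op,\ k:B_\op\to\C^\circ,\ \varphi:B_\op\to\R\vdash e_\op:\R.
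\]
There is a term $\Gamma\vdash f:\C^\circ\to\R$ whose denotation satisfies, in every environment, $f(\ret a)=e_r(a)$ and $f(\op(a;k))=e_\op(a,k,f\circ k)$.
\end{lemma}
\begin{proof}
Handle into $\C^\circ\times\R$ with the clauses
\[
\ret x\mapsto(\ret x,\ e_r),\qquad
\op(x;g)\mapsto\bigl(\op(x;y.\kw{fst}(g\,y)),\ e_\op[\kw{fst}\circ g/k,\ \kw{snd}\circ g/\varphi]\bigr).
\]
The handler is correct because $\C^\circ$ has no equations. By induction on trees, its first component is the identity. Its second component is then the required $f$.
\end{proof}

\begin{proposition}\label{prop:trees}
For every binary handler, the map $(\eta,s,t)\mapsto\sem e(\eta,F_\eta(s,t))$ is the denotation of a term $\Gamma,x_1:\C_1^\circ,x_2:\C_2^\circ\vdash c:\D$.
\end{proposition}
\begin{proof}
For each pattern $p$, apply Lemma~\ref{lem:rec} to $\C_2$ and the clauses $(e_{p,q})_q$, with $\psi$ as the recursion variable. This gives a term $f_p:\C_2^\circ\to\R$ that depends on the variables of $p$ and, if $p$ is an operation pattern, on $\varphi$. Apply the lemma again, to $\C_1$ and the clauses $(f_p)_p$, with recursion variable $\varphi$. The resulting $f:\C_1^\circ\to\C_2^\circ\to\R$ satisfies~\eqref{rec}, so it denotes $F_\eta$. Take $c=(\kw{fun}~r\mapsto e)\,(f\,x_1\,x_2)$.
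\end{proof}

\section{Quotation}\label{sec:quotation}

The term of Proposition~\ref{prop:trees} expects trees. We now make it accept elements of the free models.

\subsection{The theory of quoted trees}

Fix $\C=\cty A\Sigma\E$. A \emph{tree context} is an element $\kappa$ of type $\cty{(A+\unitty)}\Sigma\emptyset$, and its \emph{holes} are its leaves $\ret(\kw{inr}\,())$. For $c:\C^\circ$, the term
\[
\plug\kappa c\ =\ \kw{do}~r\leftarrow\kappa~\kw{in}~\kw{case}~r~\kw{of}~\{\kw{inl}\,x\mapsto\ret x,\ \kw{inr}\,\_\mapsto c\}
\]
of type $\C^\circ$ fills all holes with $c$.

\begin{definition}
The \emph{quotation type} of $\C$ is
\[
\Q=\cty\emptyty{\{\qt:\C^\circ\to\emptyty\}}{\E^{\mathrm q}}.
\]
For each equation $(x_i:A_i)_i;(z_j:B_j\to *)_j\vdash T_1\sim T_2$ of $\E$, the theory $\E^{\mathrm q}$ has the equation
\[
\qt\,\plug\kappa{T_1[f_j/z_j]_j}\ \sim\ \qt\,\plug\kappa{T_2[f_j/z_j]_j},
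\]
whose ordinary variables are $x_i:A_i$, $f_j:B_j\to\C^\circ$ and $\kappa$, and which has no template variables.
\end{definition}

Let $\simeq$ be the equivalence relation on $\sem{\C^\circ}$ generated by the pairs $(\plug\kappa{u_1},\plug\kappa{u_2})$, where $(u_1,u_2)$ is an instance of $\E$. The only trees underlying $\Q$ are $\qt\,t$ for $t\in\sem{\C^\circ}$. They have no proper subtrees, so every equivalence relation on them is a congruence. Writing $\code t$ for the class of $\qt\,t$, we obtain
\[
\sem\Q=\{\code t\mid t\in\sem{\C^\circ}\},\qquad\code s=\code t\iff s\simeq t.
\]

\begin{lemma}\label{lem:quotient}
The relation $\simeq$ is contained in $\approx_\E$. If $\Sigma$ is finitely branching, the two are equal.
\end{lemma}
\begin{proof}
If $u_1\approx_\E u_2$, then $\plug\kappa{u_1}\approx_\E\plug\kappa{u_2}$ by induction on $\kappa$. This gives the first claim.

The relation $\simeq$ contains all instances of $\E$, as we see by taking a single hole for $\kappa$. It remains to show that it is a congruence. Suppose first that $k$ and $k'$ differ at just one $b\in\sem{B_\op}$, and that $(k\,b,k'\,b)=(\plug\kappa{u_1},\plug\kappa{u_2})$ is a generating pair. Let $\kappa'=\op(a;k'')$, where $k''\,b=\kappa$ and, for $b'\neq b$, the tree $k''\,b'$ is $k\,b'$ with its returned values tagged by $\kw{inl}$. Then
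\[
\op(a;k)=\plug{\kappa'}{u_1}\simeq\plug{\kappa'}{u_2}=\op(a;k').
\]
By symmetry and transitivity, we may replace any one immediate subtree by a $\simeq$-equivalent tree. There are finitely many immediate subtrees, so we may replace all of them in turn.
\end{proof}

\subsection{Handling quoted trees}

Let $\C_i=\cty{A_i}{\Sigma_i}{\E_i}$ have quotation type $\Q_i$, for $i=1,\dots,n$. A term
\[
\Gamma,x_1:\C_1^\circ,\dots,x_n:\C_n^\circ\vdash c:\D
\]
is \emph{invariant} in $x_1,\dots,x_n$ if $\sem c(\eta,t_1,\dots,t_n)$ depends only on $\eta$ and the classes $[t_i]$. We abbreviate
\[
\unq qxc\ =\ \kw{handle}~q~\kw{with}~\{\ret y\mapsto\kw{absurd}\,y,\ \qt(x;\_)\mapsto c\}.
\]

\begin{lemma}\label{lem:unquote}
If $c$ is invariant in $x_1,\dots,x_n$ and $\Gamma\vdash q_i:\Q_i$ for each $i$, then
\[
\Gamma\vdash\unq{q_1}{x_1}\cdots\ \unq{q_n}{x_n}c:\D.
\]
Whenever $\sem{q_i}\eta=\code{t_i}$ for all $i$, the value of this term at $\eta$ is $\sem c(\eta,t_1,\dots,t_n)$.
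\end{lemma}
\begin{proof}
We use induction on $n$, the case $n=0$ being trivial. Let $c'$ be the body of the outermost $\kw{unquote}$. The induction hypothesis, applied in the context $\Gamma,x_1$, shows that $c'$ is well typed. Fix $\eta$. Every element of $\sem{\Q_i}$ is a quoted tree, so we can choose $t_2,\dots,t_n$ with $\sem{q_i}\eta=\code{t_i}$. For every tree $s$ we then have
\[
\sem{c'}(\eta,s)=\sem c(\eta,s,t_2,\dots,t_n),
\]
so $c'$ is invariant in $x_1$.

In the algebra defined by the outermost handler, an instance of $\E_1^{\mathrm q}$ is a pair
\[
\bigl(\sem{c'}(\eta,\plug\kappa{u_1}),\ \sem{c'}(\eta,\plug\kappa{u_2})\bigr)
\]
where $(u_1,u_2)$ is an instance of $\E_1$ in trees. Its components agree by invariance and the first part of Lemma~\ref{lem:quotient}. The handler is therefore correct. As a homomorphism, it sends $\code{t_1}$ to $\sem{c'}(\eta,t_1)$.
\end{proof}

\begin{lemma}\label{lem:reify}
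If $\Sigma$ is finitely branching, there is a closed term $\mathit{reify}:\C\to\Q$ that sends $[t]$ to $\code t$ for every tree $t$.
\end{lemma}
\begin{proof}
For $\op\in\Sigma$, let the closed terms $b_1,\dots,b_m$ enumerate $\sem{B_\op}$. Since $B_\op$ is finite, nested case distinctions give a term $\mathit{select}(y;x_1,\dots,x_m)$ whose value is $x_i$ when $y=b_i$. We let $\mathit{reify}$ handle its argument with
\begin{align*}
\ret x\mapsto{}&\qt\,(\ret x),\\
\op(x;k)\mapsto{}&\unq{k\,b_1}{x_1}\cdots\ \unq{k\,b_m}{x_m}\\
&\quad\qt\,\bigl(\op(x;y.\mathit{select}(y;x_1,\dots,x_m))\bigr).
\end{align*}
By Lemma~\ref{lem:quotient}, the map $\iota:[t]\mapsto\code t$ is a well-defined bijection from $\sem\C$ to $\sem\Q$. As $\approx_\E$ is a congruence, the last line above is invariant in $x_1,\dots,x_m$. By Lemma~\ref{lem:unquote}, the operation clause is well typed and denotes
\[
(a;\code{t_1},\dots,\code{t_m})\mapsto\code{\op(a;t_1,\dots,t_m)}.
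\]
Thus $\iota$ is an isomorphism from the free model to the algebra that the clauses define on the whole of $\sem\Q$. That algebra is consequently a model of $\E$, and the handler is correct. The homomorphism $\iota$ extends the return clause, so it is the denotation of the handler.
\end{proof}

The empty return type of $\Q$ matters in this proof. It ensures that a continuation can produce nothing but quoted trees, so the equations need not be checked on any other elements.

\subsection{Elimination of binary handlers}

\begin{theorem}[Lifting]\label{thm:lifting}
Let $\C_i=\cty{A_i}{\Sigma_i}{\E_i}$ with $\Sigma_i$ finitely branching, for $i=1,\dots,n$. A function
\[
g:\sem\Gamma\times\sem{\C_1}\times\dots\times\sem{\C_n}\to\sem\D
\]
is the denotation of a term if and only if the function $(\eta,t_1,\dots,t_n)\mapsto g(\eta,[t_1],\dots,[t_n])$ on trees is.
\end{theorem}
\begin{proof}
If $g$ is definable, compose it with the definable maps $[-]$. Conversely, a term $c$ that defines the function on trees is invariant in its tree variables $x_1,\dots,x_n$. By Lemmas~\ref{lem:unquote} and~\ref{lem:reify}, the term
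\[
\unq{\mathit{reify}_1\,y_1}{x_1}\cdots\ \unq{\mathit{reify}_n\,y_n}{x_n}c
\]
is well typed in the context $\Gamma,y_1:\C_1,\dots,y_n:\C_n$ and denotes $g$.
\end{proof}

Together with Proposition~\ref{prop:trees}, this answers the question we started with.

\begin{corollary}\label{cor:binary}
The denotation of any correct binary handler for finitely branching signatures is the denotation of a term whose handlers are all unary and correct.
\end{corollary}

The translation places the clauses, unchanged, in a term context that depends only on the types. By Example~\ref{exa:ccs}, it yields parallel composition modulo both strong bisimilarity and observational congruence. Operators that are already known to exist on the free models need no further check.

\begin{corollary}\label{cor:spec}
Let $\Sigma_1$ and $\Sigma_2$ be finitely branching, and let $g:\sem{\C_1}\times\sem{\C_2}\to\sem\D$ be any function such that $(s,t)\mapsto g([s],[t])$ satisfies the recursion equations of a closed binary handler with $\R=\D$. Then $g$ is definable.
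\end{corollary}
\begin{proof}
The equations have a unique solution $F$, so $F(s,t)=g([s],[t])$. With the identity as its final clause, the binary handler is therefore correct and denotes $g$.
\end{proof}

This is the situation in CSP, where the operators are given on a model of processes and then shown to obey recursion equations~\cite{GP10}. For instance, synchronous parallel composition distributes over internal choice in both arguments, and on deterministic external choices satisfies
\[
\bigl(\mathop{\Box}_{a\in X}a\to x_a\bigr)\parallel\bigl(\mathop{\Box}_{a\in Y}a\to y_a\bigr)=\mathop{\Box}_{a\in X\cap Y}a\to(x_a\parallel y_a).
\]
Over a finite alphabet these are clauses of a binary handler. Corollary~\ref{cor:spec} applies to any operator specified by such clauses on all pairs of constructors, for any finite theory of the constructors.

\section{Global theories}\label{sec:global}

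The \emph{global fragment} for $\Sigma/\E$ consists of the derivations in which every type $\cty A{\Sigma'}{\E'}$ has $\Sigma'=\Sigma$ and $\E'=\E$. This is the setting of~\cite{PP09,PP13}, and quotation is not available in it.

\subsection{The pipe and strong bisimilarity}

The two operators named in the original question can be defined even here. For the pipe of Example~\ref{exa:pipe} we have $\C^\circ=\C$, so Proposition~\ref{prop:trees} suffices.

For CCS we can also allow value passing. Let $\Sigma$ consist of $\nil$, $\mathit{choose}$ and the \emph{prefix operations}
\[
\tau:\unitty\to\unitty,\qquad\mathit{in}:\mathit{Chan}\to V,\qquad\mathit{out}:\mathit{Chan}\times V\to\unitty,
\]
where $\mathit{Chan}$ is finite and $V$ may be an infinite base type. Let $\Proc=\cty\emptyty\Sigma\E$ with $\E$ given by~\eqref{sum}. By induction on trees, each element of $\sem\Proc$ is a finite sum of prefixed processes. We say that $\mathit{in}(c)$ and $\mathit{out}(c,v)$ \emph{synchronise with results} $(v,())$, and in the opposite order with results $((),v)$.

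\begin{proposition}\label{prop:ccs}
The global fragment defines an operator $\mid$ of type $\Proc\to\Proc\to\Proc$ that satisfies the expansion law. That is, for sums of prefixed processes $x=\sum_i\op_i(a_i;k_i)$ and $y=\sum_j\op'_j(b_j;l_j)$,
\[
x\mid y=\sum_i\op_i\bigl(a_i;v.(k_i\,v\mid y)\bigr)+\sum_{i,j}\tau.(k_i\,v_{ij}\mid l_j\,w_{ij})+\sum_j\op'_j\bigl(b_j;w.(x\mid l_j\,w)\bigr),
\]
where the middle sum is over the pairs that synchronise, with results $(v_{ij},w_{ij})$.
\end{proposition}
\begin{proof}
Call a map \emph{additive} if it preserves $\nil$ and $+$, taken pointwise on functions and pairs. Let $\R$ be $\Proc$ or $\Proc\to\Proc$. Given terms $e_\op$ for the prefix operations, we can define an additive $f:\Proc\to\R$ with $f(\op(a;k))=e_\op(a,k,f\circ k)$. To do so, handle into $\Proc\times\R$, interpreting $\nil$ and $+$ pointwise and the prefixes as in Lemma~\ref{lem:rec}. This handler is correct for all values of its free variables, because~\eqref{sum} does not mention prefixes. Its first component is an endomorphism of the initial model, hence the identity.

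We use this principle three times. For a variable $g:\Proc\to\Proc$, let $\rho_g$ be additive with
\[
\rho_g(\op'(b;l))=\op'\bigl(b;w.\,g(l\,w)+\rho_g(l\,w)\bigr),
\]
and put $g^+\,y=g\,y+\rho_g\,y$. Next, let $\lambda:\Proc\to\Proc\to\Proc$ be additive with
\[
\lambda(\op(a;k))\,y=\op\bigl(a;v.\,(\lambda(k\,v))^+\,y\bigr)+\sigma\,y.
\]
Here $\sigma$ is the additive map that sends $\op'(b;l)$ to $\tau.\bigl((\lambda(k\,v))^+(l\,w)\bigr)$ if $\op(a)$ and $\op'(b)$ synchronise with results $(v,w)$, and to $\nil$ otherwise. The clause refers to $\lambda$ only through $\lambda\circ k$, as the principle requires.

Set $x\mid y=(\lambda\,x)^+\,y=\lambda\,x\,y+\rho_{\lambda x}\,y$. By additivity of $\lambda$ and $\sigma$, the first summand equals the first two sums in the statement. By additivity of $\rho_{\lambda x}$, the second summand equals the third sum.
\end{proof}

\subsection{A binary handler that cannot be eliminated}

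The last proof relies on the shape of~\eqref{sum}, and no argument can cover all global theories. Let $\Sigma_6=\{\nil,\mathit{choose}\}$. Let $\E_6$ state that $+$ is associative and commutative with unit $\nil$, and that the sum of six copies of $z$ is $\nil$. Its models are the abelian groups of exponent dividing $6$, and its free model on a finite set $X$ is $(\mathbb Z/6)^X$. The type $\underline Z=\cty\unitty{\Sigma_6}{\E_6}$ thus denotes $\mathbb Z/6$.

Consider the comparison $\mathit{eq}:\sem{\underline Z}\times\sem{\underline Z}\to\sem{\underline Z}$, which is $1$ on equal arguments and $0$ elsewhere. It is the denotation of a correct binary handler. For $\R$ take two copies of $\cty{\mathit{six}}{\Sigma_6}{\E_6}$, where $\mathit{six}$ is a finite type with six elements. The first component uses $\varphi$ to return the number of $\kw{ret}$ leaves of the first tree modulo $6$. The second uses $\psi$ to do the same for the second tree. The final clause compares the two numbers and continues with $\ret()$ or $\nil$. These clauses need no handlers other than sequencing.

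\begin{theorem}\label{thm:global}
The function $\mathit{eq}$ is definable with local theories, but not in the global fragment for $\Sigma_6/\E_6$.
\end{theorem}
\begin{proof}
The first claim follows from Corollary~\ref{cor:binary}. For the second, note that all types of the fragment denote finite sets. We define a partial equivalence relation $\equiv_A$ on each $\sem A$, and write $|A|$ for its set of classes.
\begin{itemize}
\item On $\emptyty$ and $\unitty$ it is equality. On sums and products it is defined componentwise.
\item Two functions are related if they send related arguments to related results.
\item Two vectors $u,u'\in(\mathbb Z/6)^{\sem A}$ are related at $\cty A{\Sigma_6}{\E_6}$ if both vanish outside the domain of $\equiv_A$, and $\sum_{a\in K}u_a$ and $\sum_{a\in K}u'_a$ have the same parity for every $K\in|A|$.
\end{itemize}

For every computation type $\D$, the cardinality of $|\D|$ is a power of two. This follows by induction from
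\[
|\cty A{\Sigma_6}{\E_6}|\cong(\mathbb Z/2)^{|A|},\qquad|\C\times\D|\cong|\C|\times|\D|,\qquad|A\to\D|\cong|\D|^{|A|}.
\]
For the last bijection, a map on classes is realised by choosing representatives and extending arbitrarily outside the domain of $\equiv_A$. This is possible since $\sem\D$ is non-empty.

We claim that $\eta\equiv\eta'$ implies $\sem c\eta\equiv\sem c\eta'$ for each term of the fragment, and argue by induction on its derivation. Sums, products and functions are treated as for any logical relation. The cases of $\kw{ret}$, $\nil$ and $\mathit{choose}$ are immediate from the definition.

Consider a handler from $\cty A{\Sigma_6}{\E_6}$ to $\D$. By correctness, the environments $\eta$ and $\eta'$ give two models of $\E_6$ on $\sem\D$. Apply the induction hypothesis for the clauses to the pairs $(\eta,\eta)$, $(\eta',\eta')$ and $(\eta,\eta')$. It shows that both models restrict to the domain of $\equiv_{\D}$ and induce the same model on $|\D|$. It also shows that both return clauses induce the same map $r:|A|\to|\D|$. Now $|\D|$ is a group whose exponent divides $6$ and whose order is a power of two, so its exponent divides $2$. In either environment, the handler sends a vector $u$ that vanishes outside the domain of $\equiv_A$ to an element of the class
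\[
\sum_{K\in|A|}\Bigl(\sum_{a\in K}u_a\Bigr)\cdot r(K).
\]
This class depends only on the parities of the inner sums, which proves the claim.

Every definable function $\mathbb Z/6\times\mathbb Z/6\to\mathbb Z/6$ therefore preserves congruence modulo $2$. But $\mathit{eq}(0,0)=1$ and $\mathit{eq}(0,2)=0$.
\end{proof}

\section{Infinite branching}\label{sec:infinite}

The handler $\mathit{reify}$ opens the branches of an operation one at a time. We show that with infinitely many branches, no other program can replace it.

\subsection{A theory with one equation}

The type $\mathit{nat}=\cty\unitty{\{\mathit{tick}:\unitty\to\unitty\}}\emptyset$ denotes $\mathbb N$, and $\mathit{bit}=\cty\boolty\emptyset\emptyset$ denotes a set with two elements. Let $\mathit{seq}=\mathit{nat}\to\mathit{bit}$, and let $o:\mathit{seq}$ be constantly false. In this section $\C=\cty\emptyty\Sigma\E$, where
\[
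\Sigma=\{\mathit{left}:\mathit{seq}\to\emptyty,\ \mathit{right}:\mathit{seq}\to\emptyty,\ \mathit{read}:\unitty\to\mathit{nat}\},\qquad
\E=\{\mathit{left}\,o\sim\mathit{right}\,o\},
\]
and $\Q$ is the quotation type of $\C$.

\begin{lemma}\label{lem:alone}
The term $x:\C^\circ\vdash\qt\,x:\Q$ is invariant. A tree with no leaf $\mathit{left}\,o$ or $\mathit{right}\,o$ is the only element of its $\approx_\E$-class.
\end{lemma}
\begin{proof}
Let $\nu(t)$ be $t$ with every leaf $\mathit{left}\,o$ replaced by $\mathit{right}\,o$. Turning those leaves into holes shows that $t\simeq\nu(t)$. The kernel of $\nu$ is a congruence containing the only instance of $\E$. So $s\approx_\E t$ implies $\nu(s)=\nu(t)$, and hence $s\simeq t$. If moreover $t$ has neither of the two leaves, then $\nu(s)=t$. In that case $s$ has no leaf $\mathit{left}\,o$, and $s=\nu(s)=t$.
\end{proof}

\subsection{Convergent families}

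We use a Grothendieck logical relation in the sense of Fiore and Simpson~\cite{FS99}. Let $I$ and $J$ range over infinite subsets of $\mathbb N$. A \emph{family on $I$} is indexed by $I\cup\{\infty\}$, and its restriction to $J\subseteq I$ keeps the index $\infty$. All constructions act on families indexwise. A \emph{cover} of $I$ is a finite collection of infinite subsets of $I$ whose union contains all but finitely many elements of $I$. A property of a family holds \emph{locally} if it holds for the restrictions to the members of some cover.

By induction on types, we define sets $K_A(I)$ of families on $I$ with values in $\sem A$.
\begin{itemize}
\item $K_\emptyty(I)$ is empty, $K_\unitty(I)$ contains the only family, and products are treated componentwise.
\item A family is in $K_{A+B}(I)$ if it is locally of the form $\kw{inl}\,x$ with $x\in K_A$, or $\kw{inr}\,x$ with $x\in K_B$.
\item $f\in K_{A\to\D}(I)$ if $f\,x\in K_{\D}(J)$ for all $J\subseteq I$ and $x\in K_A(J)$.
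\item For a type $\cty A{\Sigma'}{\E'}$, the sets $K(I)$ are the least ones such that:
\begin{enumerate}
\item if $x\in K_A(I)$, then $\ret x\in K(I)$;
\item if $a\in K_{A_\op}(I)$, and $k\,b\in K(J)$ for all $J\subseteq I$ and $b\in K_{B_\op}(J)$, then $\op(a;k)\in K(I)$;
\item a family on $I$ that is locally in $K$ is in $K(I)$.
\end{enumerate}
\end{itemize}
Covers compose, and the infinite intersections of $J\subseteq I$ with the members of a cover of $I$ form a cover of $J$. It follows by induction that each $K_A$ is closed under restriction and contains every family that belongs to it locally.

Call a family \emph{stationary} if $x_i=x_\infty$ for all but finitely many $i$. From the definition, $K_{\mathit{bit}}(I)$ consists of exactly the stationary families. Induction on rules 1--3 shows that every family in $K_{\mathit{nat}}(I)$ is stationary.

\begin{lemma}\label{lem:fundamental}
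If $\Gamma\vdash c:A$ and $\eta\in K_\Gamma(I)$ componentwise, then $\sem c\eta\in K_A(I)$.
\end{lemma}
\begin{proof}
We use induction on the derivation, for all $I$ at once. Variables, the unit, pairs, projections, injections, application and $\kw{ret}$ are immediate, and $\kw{absurd}$ is vacuous. For abstractions and operation calls, restrict $\eta$ to $J\subseteq I$, extend it with the given argument, and apply the induction hypothesis. For a case distinction, take a cover on whose members the scrutinee is an injection of a family in $K$. Apply the induction hypothesis on each member, and conclude by locality.

For a handler into $\D$, let $h_i$ be the homomorphism it denotes in $\eta_i$. We show by an inner induction on rules 1--3 that $x\in K(J)$ with $J\subseteq I$ implies $h\,x\in K_{\D}(J)$. Rule~1 follows from the outer hypothesis for the return clause. In rule~2, the inner hypothesis gives $h\circ k\in K_{B_\op\to\D}(J)$. Since $h(\op(a;k))=\sem{c_\op}(\eta,a,h\circ k)$, the outer hypothesis for $c_\op$ applies. Rule~3 follows from locality of $K_{\D}$. Finally, take for $x$ the family denoted by the handled term.
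\end{proof}

\begin{theorem}\label{thm:infinite}
No closed term of type $\C\to\Q$ sends $[t]$ to $\code t$ for every $t$. Hence Theorem~\ref{thm:lifting} and Corollary~\ref{cor:binary} fail without finite branching.
\end{theorem}
\begin{proof}
For $i\in\mathbb N$, let $e_i\in\sem{\mathit{seq}}$ be true exactly at $i$, and let $e_\infty=o$. Applying $e$ to a stationary family of numbers gives a stationary family of bits, so $e\in K_{\mathit{seq}}(\mathbb N)$. Let $\beta_n(i)$ be the $n$-th binary digit of $i$. Define trees $t_i=\mathit{read}(();k_i)$ by
\[
k_i\,n=\begin{cases}\mathit{left}\,e_i&\text{if }\beta_n(i)=0,\\ \mathit{right}\,e_i&\text{if }\beta_n(i)=1,\end{cases}
\qquad k_\infty\,n=\mathit{left}\,o.
\]

We first check that $[t]\in K_{\C}(\mathbb N)$. Take $b\in K_{\mathit{nat}}(J)$ and put $n=b_\infty$. Since $b$ is stationary, the infinite ones among
\[
J_d=\{i\in J\mid b_i=n,\ \beta_n(i)=d\},\qquad d=0,1,
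\]
cover $J$. On $J_0$ the family $[k\,b]$ is $[\mathit{left}\,e]$. On $J_1$ it is $[\mathit{right}\,e]$, where at the index $\infty$ we use the equation of $\E$. Both belong to $K_{\C}$ by rule~2. So $[k\,b]\in K_{\C}(J)$ by rule~3, and $[t]\in K_{\C}(\mathbb N)$ by rule~2.

Suppose the term exists. Lemma~\ref{lem:fundamental} gives $\code t\in K_{\Q}(\mathbb N)$. By induction on rules 1--3, any family in $K_{\Q}$ is locally of the form $\code s$ with $s\in K_{\C^\circ}$. We thus have a cover $I_1,\dots,I_m$ of $\mathbb N$ and families $s^j\in K_{\C^\circ}(I_j)$ with $s^j_i\simeq t_i$. For $i\in I_j$, Lemmas~\ref{lem:quotient} and~\ref{lem:alone} force $s^j_i=t_i$.

For each $n$, Lemma~\ref{lem:rec} gives a closed term of type $\C^\circ\to\mathit{bit}$ that tests whether a tree is a $\mathit{read}$ whose $n$-th subtree is a $\mathit{right}$ leaf. Applying Lemma~\ref{lem:fundamental} to this term and $s^j$ shows that $\beta_n$ is eventually constant on $I_j$. Choose $r$ with $2^r>m$. Each $I_j$ then lies, up to finitely many elements, in a single residue class modulo $2^r$. But $m$ such sets cannot cover $\mathbb N$.

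By Lemma~\ref{lem:alone}, this refutes the conclusion of Theorem~\ref{thm:lifting} for $\C$. For Corollary~\ref{cor:binary}, take the binary handler that rebuilds its first argument and quotes it in the final clause.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

\subsection{Related work}

\paragraph{Local theories}
Equations in computation types, and handlers that take one theory to another, are due to Lukšič and Pretnar~\cite{LP20}, who introduce them for reasoning about programs. Kura~\cite{Kura26} studies categorical semantics of handlers, including handlers that respect effect theories. Theorems~\ref{thm:lifting} and~\ref{thm:global} show that locality also changes what correct handlers can express. Quotation itself stays within the syntax of~\cite{LP20} extended with sums, products and an empty type, as the parameter of $\qt$ can be a function from $\unitty$.

\paragraph{Handling several computations}
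Kammar, Lindley and Oury~\cite{KLO13} program pipes with handlers. Frank~\cite{LMM17} has multihandlers as a primitive, and Hillerström and Lindley~\cite{HL18} encode shallow handlers by deep ones. These are the closest earlier answers to the question of Plotkin and Pretnar, and all concern effects without equations. Our clauses resemble those of Frank, and we claim no novelty for Lemma~\ref{lem:rec}, Proposition~\ref{prop:trees} or the definability of the pipe. Kammar et al.~\cite{KLLMS26} give an equational account of concurrency in which forking and waiting are algebraic operations. In our setting, parallel composition is instead defined over a given theory of processes.

\paragraph{Quotient types}
The pair of $\qt$ and $\kw{unquote}$ behaves like the introduction and elimination forms of a quotient type~\cite{Hofmann95}. It is well known that free models of finitary theories can be built as quotients of trees, and that the infinitary construction calls for choice~\cite{Blass83,FPS22}. Those facts are the background of Lemma~\ref{lem:reify} and Theorem~\ref{thm:infinite}. What we add is that a local theory of one exception supplies the quotient, and that correct handlers can pass between the two presentations.

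\paragraph{Inexpressibility}
Forster et al.~\cite{FKLP17} use a finite set-theoretic semantics to separate calculi of user-defined effects. Theorem~\ref{thm:global} also rests on finiteness, but uses it differently: the size of a type restricts the models that a correct handler can place on it.

\subsection{Future work}

\paragraph{Recursion}
Our calculus has no general recursion, and $\mathit{reify}$ explores its whole argument before producing anything. We have proved nothing about infinite processes. Treating them by quotation would require a version that reveals a tree gradually.

\paragraph{Logics}
We have taken correctness to be semantic. By Lemma~\ref{lem:quotient}, invariance amounts to finitely many equations between open terms, one for each argument and each law. It would be useful to know when a proof of these equations in the logic with induction of~\cite{LP20} yields a typing of the translation in the same logic.

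\paragraph{Infinite base types}
The counting argument of Theorem~\ref{thm:global} tolerates finite base types but not infinite ones. We do not know whether some global theory gives the same separation in the presence of natural numbers.

\end{document}
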